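\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\title{A short proof of Bukh's product theorem\\ for distance-avoiding sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh proved that, for $d\ge2$, the largest density of a measurable subset of
$\R^d$ avoiding prescribed distances is asymptotically multiplicative over
widely separated scales. We give a self-contained proof of little more than a
page. It takes a single weak limit: the small distances bound the height of the
limit function, and the large distances bound the measure of the set where it is
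positive. The proof uses no supersaturation, no Fourier analysis and no convex
duality. The same method proves Bukh's abstract form of the theorem and
Castro-Silva's extension to simplices.
\end{abstract}

\section{Introduction}

All subsets of $\R^d$ below are Lebesgue measurable. We write $|A|$ for the
measure of $A$ and $\|x\|$ for the Euclidean norm. Put $Q_R=(-R/2,R/2)^d$; a
\emph{cube} is a translate of some $Q_R$. A set $A\subset\R^d$ \emph{avoids}
$D\subset(0,\infty)$ if $\|x-y\|\notin D$ for all $x,y\in A$. Define
\[
\bar d(A)=\limsup_{R\to\infty}\frac{|A\cap Q_R|}{R^d},\qquad
m(D)=\sup\{\bar d(A): A\text{ avoids }D\}.
\]
Dilation preserves upper density, so $m(tD)=m(D)$ for $t>0$.

\begin{theorem}[{Bukh \cite[Theorem 1]{Bukh}}]\label{thm:main}
Let $d\ge2$ and let $D_1,\dots,D_k\subset(0,\infty)$ be finite. If the ratios
$t_1/t_2,\dots,t_{k-1}/t_k$ tend to infinity, then
\[
m(t_1D_1\cup\dots\cup t_kD_k)\longrightarrow\prod_{i=1}^k m(D_i).
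\]
\end{theorem}

This answered a question of Sz\'ekely. It contains the theorem of Furstenberg,
Katznelson and Weiss \cite{FKW}, also proved in \cite{Bourgain,FM}, that a set of
positive upper density realizes all large distances.

\paragraph{Previous proofs.}
Bukh first proves a ``zooming-out lemma'' from the Fourier decay of spherical
measure. From it he derives a supersaturation lemma, by an induction that links
three auxiliary statements. This lemma says that a set whose blurred version is
denser than $m(D)$ contains many forbidden pairs. He then applies it scale by
scale.

Oliveira and Vallentin \cite{OV} gave a short linear programming proof of the
weaker bound $m(\{t_1,\dots,t_k\})\le2^{-k}$ for widely separated $t_i$. DeCorte,
Oliveira and Vallentin \cite{DOV} recovered the sharp limit $m(\{1\})^k$ from an
exact description of $m$ as an optimization problem over completely positive
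functions.

The simplest earlier proof of the sharp result that we know is Castro-Silva's
\cite[Section 2]{CS}, which also covers forbidden simplices. It follows Bukh's
plan, with a Fourier-analytic counting lemma and a supersaturation theorem, but
obtains the latter by weak$^*$ compactness.

\paragraph{What is new.}
The contribution is the proof, which makes two simplifications.
\begin{enumerate}
\item Supersaturation is unnecessary. Theorem~\ref{thm:main} follows directly
from a qualitative fact: the set where a weak limit of $D$-avoiding sets is
positive avoids $D$, up to a null set (Lemma~\ref{lem:weak}). We never blur a
set, choose a density threshold, or consider sets with few forbidden pairs.
\item That fact needs no zooming-out lemma, counting lemma or Fourier transform.
It follows by dominated convergence from the observation that the difference of
two random points on a sphere has a density.
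\end{enumerate}
Section~\ref{sec:proof} is the complete proof. Beyond basic integration theory it
uses only the Banach--Alaoglu theorem and Lebesgue's differentiation theorem.
Section~\ref{sec:ext}, which is not needed for Theorem~\ref{thm:main}, shows that
the method also gives the more general product theorems
\cite[Theorem 8]{Bukh} and \cite[Theorem 4]{CS}. None of these theorems asserts a
rate of convergence. Bukh's argument is effective and would give one; ours does
not.

\paragraph{Credit for the ingredients.}
The tiling and averaging in Lemma~\ref{lem:cube} are standard; see
\cite[Lemmas 4 and 6]{Bukh}. The statement of Lemma~\ref{lem:weak} is a case of
\cite[Lemma 12]{Bukh}. Bukh derives it from his zooming-out lemma after proving
the product theorem, and uses it for other purposes: the existence of extremal
sets, and his Theorem 19, whose proof also bounds a weak limit pointwise as we do.
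Weak$^*$ continuity of the count of forbidden pairs is proved by Fourier analysis
in \cite{Morris,CS}, and the passage to density points appears in
\cite[Lemma 2]{CS}. Our use of a second moment in place of Fourier analysis is in
the spirit of the proofs of the Furstenberg--Katznelson--Weiss theorem by
Falconer and Marstrand \cite{FM} and Quas \cite{Quas}.

\section{The proof}\label{sec:proof}

\begin{lemma}\label{lem:cube}
Let $D\subset(0,s]$.
\begin{enumerate}
\item[(a)] If $A$ avoids $D$ and $C$ is a cube of side $\ell$, then
$|A\cap C|\le m(D)(\ell+s)^d$.
\item[(b)] Every bounded set $B$ has a $D$-avoiding subset of measure at least
$m(D)|B|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The periodic set $(A\cap C)+(\ell+s)\Z^d$ avoids $D$ and has density
$|A\cap C|/(\ell+s)^d$.

(b) Let $B\subset Q_c$ and let $A$ avoid $D$. Each set $B\cap(A-x)$ avoids $D$, and
\[
\int_{Q_{L+c}}|B\cap(A-x)|\,dx=\int_B|A\cap(b+Q_{L+c})|\,db\ge|B|\,|A\cap Q_L|.
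\]
Dividing by $(L+c)^d$ and letting $L\to\infty$ gives
$\sup_x|B\cap(A-x)|\ge\bar d(A)|B|$. Now take $\bar d(A)$ close to $m(D)$.
\end{proof}

Write $\one_{A_n}\wto f$ if $\int_{A_n}h\to\int fh$ for every $h\in L^1(\R^d)$.
By the sequential Banach--Alaoglu theorem, every sequence of subsets of a cube
$Q$ has a subsequence that converges in this sense. We always take the limit $f$
to be a Borel function with $0\le f\le\one_Q$.

\begin{lemma}\label{lem:weak}
Let $d\ge2$. Suppose that subsets $A_n$ of a cube $Q$ avoid $D$, and that
$\one_{A_n}\wto f$. Then the set of Lebesgue density points of $\{f>0\}$ avoids $D$.
\end{lemma}

\begin{proof}
After discarding null sets we may assume that the $A_n$ are Borel. Fix $r\in D$,
and let $u,v$ be independent uniform random points on the sphere $\|z\|=r$.
Since $d\ge2$, the angle $\theta\in[0,\pi]$ between them has a probability
density, proportional to $\sin^{d-2}\theta$. Hence $\|v-u\|=2r\sin(\theta/2)$ has
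a density too. The law of $v-u$ is rotation invariant, so by polar coordinates it
has a density $K\in L^1(\R^d)$.

Put $Tg(x)=\E\,g(x+u)$ and $g_n=f-\one_{A_n}$, so that $|g_n|\le\one_Q$. Then
\begin{equation}\label{eq:moment}
\int(Tg_n)^2=\E\int g_n(x+u)g_n(x+v)\,dx
=\int_Q g_n(x)\Bigl(\int g_n(y)K(y-x)\,dy\Bigr)dx\longrightarrow0
\end{equation}
by dominated convergence: the inner integral is at most $1$ in absolute value,
and it tends to $0$ for each $x$ because $K\in L^1$.

Since $A_n$ avoids $r$, we have $T\one_{A_n}=0$ on $A_n$. As $Tf\in L^1$, it
follows that
\[
\int f\,Tf=\lim_{n\to\infty}\int_{A_n}Tf=\lim_{n\to\infty}\int_{A_n}Tg_n=0,
\]
where the last step is \eqref{eq:moment} and Cauchy--Schwarz. In other words,
$\E\,\varphi(u)=0$ for $\varphi(z)=\int f(x)f(x+z)\,dx$. The function $\varphi$
is nonnegative, and it is continuous because translation is continuous in $L^1$.
So it vanishes on the whole sphere $\|z\|=r$.

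Finally, if $a$ and $a+z$ are density points of $\{f>0\}$, then $f(x)f(x+z)>0$
for most $x$ in a small cube centred at $a$. Thus $\varphi(z)>0$, and so
$\|z\|\ne r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$; the case $k=1$ is scale invariance. For $k\ge2$, take a
sequence of tuples $(t_1^{(n)},\dots,t_k^{(n)})$ whose consecutive ratios tend to
infinity, rescaled so that $t_1^{(n)}=1$. Put
\[
D=D_1,\qquad E_n=\bigcup_{i=2}^k t_i^{(n)}D_i,\qquad \mu=\prod_{i=2}^k m(D_i).
\]
Then $E_n\subset(0,\varepsilon_n]$ with $\varepsilon_n\to0$, and $m(E_n)\to\mu$
by induction. We must show that every limit point $\lambda$ of $m(D\cup E_n)$
equals $\mu\,m(D)$. Pass to a subsequence with $m(D\cup E_n)\to\lambda$. Choose
$s$ with $D\cup E_n\subset(0,s]$ for all $n$, and fix $R>0$.

\emph{Lower bound.} Apply Lemma~\ref{lem:cube}(b) to $Q_R$ and $D$, and then to
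the resulting set and $E_n$. This gives a subset of $Q_R$ that avoids $D\cup E_n$
and has measure at least $m(E_n)m(D)R^d-2$. Applying Lemma~\ref{lem:cube}(a) and
letting $n\to\infty$, we get
\begin{equation}\label{eq:lower}
\mu\,m(D)R^d-2\le\lambda(R+s)^d.
\end{equation}

\emph{Upper bound.} By Lemma~\ref{lem:cube}(b) there are sets $A_n\subset Q_R$
avoiding $D\cup E_n$ with $|A_n|\ge m(D\cup E_n)R^d-1$. Pass to a subsequence with
$\one_{A_n}\wto f$. Since $A_n$ avoids $E_n$, Lemma~\ref{lem:cube}(a) gives, for
every cube $C$ of any side $\ell$,
\[
\int_Cf=\lim_{n\to\infty}|A_n\cap C|
\le\lim_{n\to\infty}m(E_n)(\ell+\varepsilon_n)^d=\mu|C|.
\]
So $f\le\mu$ almost everywhere, by Lebesgue's theorem. Since $A_n$ avoids $D$,
and almost every point of $\{f>0\}\subset Q_R$ is a density point,
Lemmas~\ref{lem:weak} and~\ref{lem:cube}(a) give
\begin{equation}\label{eq:support}
|\{f>0\}|\le m(D)(R+s)^d.
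\end{equation}
Therefore
\begin{equation}\label{eq:upper}
\lambda R^d-1\le\lim_{n\to\infty}|A_n|=\int f\le\mu\,|\{f>0\}|\le\mu\,m(D)(R+s)^d.
\end{equation}

Divide \eqref{eq:lower} and \eqref{eq:upper} by $R^d$ and let $R\to\infty$. This
gives $\lambda=\mu\,m(D)$.
\end{proof}

The proof used only that the sets $D_i$ are bounded. The hypothesis $d\ge2$,
without which the theorem is false \cite[Section 2]{Bukh}, entered only through
the existence of $K$.

\section{The more general product theorems}\label{sec:ext}

Call a nonempty class $\cP$ of subsets of $\R^d$ \emph{local, with range $s$}, if
it is closed under translations, under taking subsets, and under countable unions
in which any two points from different sets are more than $s$ apart. Put
$m(\cP)=\sup_{A\in\cP}\bar d(A)$ and $t\cP=\{tA:A\in\cP\}$. Then $t\cP$ is local
with range $ts$, and a finite intersection of local classes is local with the
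largest of their ranges.

The proof of Lemma~\ref{lem:cube} applies word for word to a local class.
Lemma~\ref{lem:weak} was used only to obtain \eqref{eq:support}, that is, the
property
\begin{equation}\label{eq:W}
A_n\in\cP,\quad A_n\subset Q_R,\quad\one_{A_n}\wto f
\quad\Longrightarrow\quad|\{f>0\}|\le m(\cP)(R+s)^d.\tag{W}
\end{equation}
So the proof of Theorem~\ref{thm:main} shows the following.

\begin{theorem}\label{thm:general}
If $\cP_1,\dots,\cP_k$ are local classes satisfying \eqref{eq:W}, and all the
ratios $t_i/t_{i+1}$ tend to infinity, then
$m(t_1\cP_1\cap\dots\cap t_k\cP_k)\to\prod_i m(\cP_i)$.
\end{theorem}

We now check \eqref{eq:W} in the two cases mentioned in the introduction.

\subsection{Supersaturable properties}

Theorem 8 of \cite{Bukh} is the conclusion of Theorem~\ref{thm:general} for
\emph{supersaturable} classes, which are defined by seven axioms. Axioms II, IV
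and V make the class local. (Axiom V is stated for two sets. As in
\cite[Lemma 4]{Bukh}, we understand it to cover countable separated unions.) Put
\[
Z_\delta^\eta X=\{x:|X\cap(x+Q_\delta)|>\eta\delta^d\}.
\]
Axioms III, VI and VII provide a set function $I\ge0$ with these properties:
\begin{itemize}
\item $I(A)=0$ for $A\in\cP$;
\item there are $\tau<1$ and a positive function $c$ such that $I(X)<c(\rho)$
implies $Z_\rho^\tau X\in\cP$;
\item $I(A)\ge g(\eta)I(Z_\delta^\eta A)-h(\eta,\delta)R^d$ for $A\subset Q_R$,
where $g>0$ and $h(\eta,\delta)\to0$ as $\delta\to0$.
\end{itemize}

\begin{proof}[Proof of \eqref{eq:W}]
Put $M=m(\cP)(R+s)^d$ and fix $\eta,\rho>0$. Call a set $X$ \emph{good} if
$|Q_R\cap Z_\rho^\tau X|\le M$. If the sets $X_j$ are good and
$X\subset\liminf X_j$ up to a null set, then $X$ is good. Indeed, Fatou's lemma
gives $Z_\rho^\tau X\subset\liminf Z_\rho^\tau X_j$, and a second application
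gives the measure bound.

For all sufficiently small $\delta$ and all $n$, the three properties give
$Z_\rho^\tau Z_\delta^\eta A_n\in\cP$. So $Z_\delta^\eta A_n$ is good, by
Lemma~\ref{lem:cube}(a). Letting $n\to\infty$ shows that
$\{x:\int_{x+Q_\delta}f>\eta\delta^d\}$ is good. Letting $\delta\to0$ along a
sequence shows, by Lebesgue's theorem, that $S=\{f>\eta\}$ is good.

Thus $|Q_R\cap Z_\rho^\tau S|\le M$ for every $\rho>0$. Since $\tau<1$, almost
every point of $S$ lies in $Q_R\cap Z_\rho^\tau S$ for all small $\rho$. Hence
$|S|\le M$ by Fatou's lemma. Now let $\eta\to0$.
\end{proof}

\subsection{Simplices}

Let $V=\{a_1,\dots,a_p\}\subset\R^d$ be affinely independent, with $2\le p\le d$.
The class $\cP$ of sets containing no congruent copy of $V$ is local, with range
$\operatorname{diam}V$. Theorem 4 of \cite{CS} is the conclusion of
Theorem~\ref{thm:general} for such classes.

\begin{proof}[Proof of \eqref{eq:W}]
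As before, take the $A_n$ to be Borel and put $g_n=f-\one_{A_n}$. Let $U$ be a
Haar-random element of $O(d)$, and set
\[
\Lambda(h_1,\dots,h_p)=\E\int\prod_{i=1}^ph_i(x+Ua_i)\,dx.
\]
We have $\Lambda(\one_{A_n},\dots,\one_{A_n})=0$. Changing one argument at a time
writes $\Lambda(f,\dots,f)$ as a sum of $p$ terms. In each term one argument is
$g_n$ and the others lie between $0$ and $\one_{Q_R}$. We show that each term
tends to $0$.

Relabel and translate $V$ so that $h_p=g_n$ and $a_1=0$. Let $W,W'$ be
Haar-random elements of the subgroup of $O(d)$ fixing $a_1,\dots,a_{p-1}$, with
$U,W,W'$ independent. Then $u=Wa_p$ and $v=W'a_p$ are independent uniform points
on a sphere of positive radius and of dimension $d-p+1\ge1$. As in
Lemma~\ref{lem:weak}, $\|v-u\|$ has a density, so $U(v-u)$ has a density
$K\in L^1(\R^d)$. Replace $U$ by $UW$, which has the same law, and note that
$\prod_{i<p}h_i(x+Ua_i)\le\one_{Q_R}(x)$. Cauchy--Schwarz gives
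\[
\Lambda(h_1,\dots,h_{p-1},g_n)^2
\le R^d\,\E_U\int\bigl(\E_u\,g_n(x+Uu)\bigr)^2dx
=R^d\iint g_n(x)g_n(y)K(y-x)\,dy\,dx,
\]
and this tends to $0$ exactly as in \eqref{eq:moment}.

Hence $\Lambda(f,\dots,f)=0$. The continuous nonnegative function
$U\mapsto\int\prod_if(x+Ua_i)\,dx$ therefore vanishes on all of $O(d)$. If some
copy $b+UV$ consisted of density points of $\{f>0\}$, the integrand would be
positive for most $x$ near $b$, which is impossible. So the set of density points
belongs to $\cP$, and Lemma~\ref{lem:cube}(a) gives \eqref{eq:W}.
\end{proof}

\end{document}
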